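\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\lex}{\times_{\rm lex}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathsf V}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{The lattice of varieties of state morphism MV-algebras}
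\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all varieties of state morphism MV-algebras (SMMV-algebras). They correspond bijectively to the down-sets of an explicit countable poset which obey six closure rules, and we give generators and an equational basis for each of them. We characterize the finitely based varieties and show that they are uniformly decidable. For MV-algebras with an arbitrary internal state (SMV-algebras), we classify the varieties generated by semisimple algebras with real-valued states of infinite range, and we construct a finitely based variety with undecidable equational theory.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{state} on an MV-algebra, in the sense of Mundici \cite{Mus}, is a normalized finitely additive map into $[0,1]$. By the theorem of Kroupa \cite{Kr} and Panti \cite{Pa}, states are the integrals with respect to regular Borel probability measures on the space of maximal ideals. In order to study them by means of identities, Flaminio and Montagna \cite{FM} replaced the state by a unary operation $\tau$ and obtained the variety of SMV-algebras. Di Nola and Dvure\v{c}enskij \cite{DiDv} singled out the SMMV-algebras, in which $\tau$ is an idempotent endomorphism and plays the role of an extremal state.

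Varieties of these algebras correspond to axiomatic extensions of the associated probabilistic logics. In the absence of $\tau$ they are described by Komori's theorem \cite{Ko}: every proper variety of MV-algebras is generated by finitely many chains $\mathbf S_r$ and $\mathbf C_r$. Equational bases were given in \cite{DL,Pa1}, and the theorem was recently extended to pointed abelian $\ell$-groups in \cite{Ja}. In the presence of $\tau$, the following is known.

(1) The subdirectly irreducible algebras are characterized in \cite{DiDv,DKM}. The results on state morphisms were extended to algebras of arbitrary type in \cite{BD}.

(2) Several particular varieties are studied in \cite{DDL}. Dvure\v{c}enskij, Kowalski and Montagna \cite{DKM} attach four varieties of SMMV-algebras to each variety of MV-algebras and axiomatize them. They also find a generator of the variety of all SMMV-algebras.

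(3) There is a continuum of varieties of SMMV-algebras \cite{DKM}, so Komori's theorem cannot carry over literally. The same paper gives a partial list of the covers of the least nontrivial variety.

Our goal is to describe the whole lattice of varieties of SMMV-algebras. This is done in Theorem \ref{main}, in terms of eight families of algebras indexed by positive integers. The main difference from Komori's theorem is that an identity such as $|y-\tau(y)|\le|s\tau(x)-1|$ can say that a certain MV-chain has no element $1/s$, which is not an equational property of that chain. For this reason the invariants used by Gispert \cite{Gi} to classify universal classes of MV-chains enter the picture, and they do so in three different ways.

Section 2 collects the background, and Section 3 states the classification. Its proof occupies Section 4, on generators, and Section 5, on identities. In Section 6 we determine all covers and all finitely based varieties, and we show that consequence from finitely many SMMV-identities is decidable. Section 7 treats arbitrary internal states. There we classify the varieties which come from real-valued states of infinite range on semisimple algebras. We also prove that the decidability theorem fails for SMV-algebras over every variety of MV-algebras which is not finitely generated.

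\section{Preliminaries}

Our references are \cite{BS} for universal algebra and \cite{CDM} for MV-algebras. All groups are abelian, $\N=\{1,2,\dots\}$, and $[m,s]$ is the least common multiple of $m$ and $s$. The variety generated by $\mathcal K$ is $\V(\mathcal K)$.

Mundici's functor $\Gamma$ is an equivalence between $\ell$-groups with strong unit and MV-algebras \cite{Mu86}. We put $\mathbf S_r=\Gamma(\Z,r)$ and $\mathbf C_r=\Gamma(\Z\lex\Z,(r,0))$. In an MV-algebra, $|x-y|$ stands for $(x\ominus y)\oplus(y\ominus x)$. Using this term, every identity can be written as $t=0$.

\begin{definition}
An \emph{SMV-algebra} is an MV-algebra with a unary operation $\tau$ satisfying
\begin{gather*}
\tau(1)=1,\qquad \tau(x\oplus y)=\tau(x)\oplus\tau(y\ominus(x\odot y)),\\
\tau(\neg x)=\neg\tau(x),\qquad \tau(\tau(x)\oplus\tau(y))=\tau(x)\oplus\tau(y).
\end{gather*}
It is an \emph{SMMV-algebra} if $\tau$ is an MV-endomorphism.
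\end{definition}

\begin{lemma}[\cite{FM,DDL,DKM}]\label{known}
In an SMV-algebra $\bA$, the map $\tau$ is monotone, idempotent and additive on pairs with $x\odot y=0$, and $\tau(\bA)$ is a subalgebra. Moreover:
\begin{enumerate}
\item If $\bA$ is subdirectly irreducible, then $\tau(\bA)$ is a chain.
\item If $\tau$ preserves $\wedge$, or if $\tau(\bA)$ lies in a finitely generated variety of MV-algebras, then $\bA$ is an SMMV-algebra.
\end{enumerate}
\end{lemma}

For a variety $\cV$ of MV-algebras, $\cV_{SMMV}$ consists of the SMMV-algebras with reduct in $\cV$, and $\mathcal{VI}$ is its subvariety defined by $\tau(x)=x$.

\begin{definition}
A \emph{$u$-chain} is a totally ordered group $G$ with a strong unit $u>0$. We denote by $\st\colon G\to\R$ the unique monotone homomorphism with $\st(u)=1$, and call the elements of its kernel \emph{infinitesimal}. The \emph{rank} of $G$ is $r$ if $\st(G)=\frac1r\Z$, and is infinite if $\st(G)$ is dense. We put
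$$\Div(G)=\{s\in\N: u\in sG\},\qquad G^+=G\lex\Z\ \text{ with unit }(u,0).$$
Finally, $Z_r$ is $\Z$ with unit $r$, and for $s\mid r$, $T_{s,r}$ is $\Z\lex\Z$ with unit $(r,s)$.
\end{definition}

The set $\Div(G)$ is closed under divisors and least common multiples. If $G$ has finite rank $r$, it is therefore the set of divisors of some $s\mid r$. The $u$-chain $T_{s,r}$ realizes these values of $r$ and $s$, and $T_{r,r}\cong Z_r^+$.

A \emph{group term} is a term in $+,-,\vee,\wedge,0,u$. It is \emph{homogeneous} if $u$ does not occur in it. We use three standard facts.

\begin{enumerate}
\item[(F1)] An existential sentence which holds in some $u$-chain holds in $(\Q,1)$, by quantifier elimination for divisible ordered groups. In particular, a homogeneous term $g$ which vanishes on $\Z$ vanishes on every totally ordered group. We then write $g\equiv0$.
\item[(F2)] For every group term $g$ there is an MV-term which computes $(g\vee0)\wedge u$ in $\Gamma(G,u)$ for all $u$-chains $G$. This follows from McNaughton's theorem and (F1).
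\item[(F3)] The varieties $\V(\mathbf S_m)$ and $\V(\mathbf C_m)$ are finitely based. For a $u$-chain $G$, the algebra $\Gamma(G,u)$ is in $\V(\mathbf C_m)$ iff the rank of $G$ divides $m$, and it is in $\V(\mathbf S_m)$ iff $G\cong Z_k$ with $k\mid m$. A variety of MV-algebras which is not finitely generated contains $\mathbf C_1$. See \cite{Ko,DL} and \cite[Chapter 8]{CDM}.
\end{enumerate}

\section{A classification of varieties of SMMV-algebras}

In this section we introduce the generators and state the main theorem. We begin with a convenient form of the subdiagonal representation of \cite{DKM}.

\begin{definition}
A \emph{triple} $(C,B,J)$ consists of a $u$-chain $C$, a subgroup $B$ containing $u$, and a convex subgroup $J$ such that $C=B+J$. Its SMMV-algebra is
$$A(C,B,J)=\{(b,c)\in B\times C:\ 0\le b,c\le u,\ c-b\in J\},$$
with coordinatewise MV-operations and $\tau(b,c)=(b,b)$.
\end{definition}

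\begin{lemma}\label{triples}
Every SMMV-algebra is a subdirect product of algebras of triples.
\end{lemma}

\begin{proof}
Write the algebra as $\Gamma(F,u)$, where $\tau$ is an idempotent unital endomorphism of the $\ell$-group $F$. Let $h$ be a unital $\ell$-homomorphism of $F$ onto a $u$-chain $C$. Put $B=h(\tau F)$ and $J=h(\ker\tau)$. Since $\ker\tau$ is an $\ell$-ideal and $F=\tau F+\ker\tau$, this is a triple, and the image of the map $a\mapsto(h\tau a,ha)$ is $\{(b,b+d):b\in B,\ d\in J\}$. This map commutes with $\tau$, and by truncation it sends $\Gamma(F,u)$ onto $A(C,B,J)$. Finally, the homomorphisms $h$ separate the elements of $F$.
\end{proof}

For a $u$-chain $G$ and $m\in\Div(G)$, let $G_m$ be the subgroup generated by $u/m$. We put
\begin{align*}
I(G)&=A(G,G,0), & D_m(G)&=A(G,G_m,G),\\
K(G)&=A(G^+,G\times0,0\times\Z), & E_m(G)&=A(G^+,G_m\times\Z,G^+),\\
L(G)&=A(G^+,G^+,0\times\Z).
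\end{align*}
The letters $I,K,L,D$ refer to the four types of subdirectly irreducible algebras in \cite{DKM}.

\begin{definition}
The \emph{canonical algebras} are the members of the following eight families, where each index divides the next one:
\begin{align*}
\bI_r&=I(Z_r), & \bI^+_r&=I(T_{r,r}),\\
\bK_r&=K(Z_r), & \bK^+_{s,r}&=K(T_{s,r}), & \bL_{s,r}&=L(T_{s,r}),\\
\bD_{m,r}&=D_m(Z_r), & \bD^+_{m,r}&=D_m(T_{r,r}), & \bE_{m,s,r}&=E_m(T_{s,r}).
\end{align*}
The last three families are called \emph{diagonal}. We denote by $\cP$ the set of canonical algebras, with the order generated by coordinatewise divisibility of the indices within each family and by the relations
\begin{gather*}
\bI_r\le\bI_r^+\le\bK^+_{1,r},\qquad \bI_r\le\bK_r\le\bK^+_{r,r},\qquad \bK^+_{s,r}\le\bL_{s,r},\\
\bD_{m,r}\le\bD^+_{m,r}\le\bE_{m,m,r},\\
\bI_r\le\bD_{r,r},\qquad \bK_r\le\bD^+_{r,r},\qquad \bL_{r,r}\le\bE_{r,r,r}.
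\end{gather*}
\end{definition}

These relations create no cycle among the families, so $\cP$ is a poset. If $\bP\le\bP'$, then the last index of $\bP$ divides that of $\bP'$. Hence principal down-sets are finite.

\begin{definition}
A down-set $X\subseteq\cP$ is \emph{closed} if it obeys the following rules. In each rule $m$ and $s$ are fixed and $r$ varies.
\begin{enumerate}
\item[(C1)] If $X$ contains infinitely many $\bI_r$, then it contains all $\bI^+_r$.
\item[(C2)] If $X$ contains infinitely many $\bK_r$ with $s\mid r$, or infinitely many $\bK^+_{s,r}$, then it contains all $\bK^+_{s,r}$.
\item[(C3)] If $X$ contains infinitely many $\bL_{s,r}$, then it contains all $\bL_{s,r}$.
\item[(C4)] If $X$ contains infinitely many $\bD_{m,r}$, then it contains all $\bD^+_{m,r}$.
\item[(C5)] If $X$ contains infinitely many $\bE_{m,s,r}$, then it contains all $\bE_{m,s,r}$.
\item[(C6)] If $X$ contains infinitely many $\bD_{r,r}$, then $X=\cP$.
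\end{enumerate}
\end{definition}

Finite down-sets are closed, and so are intersections and finite unions of closed sets. For a variety $\cV$ of SMMV-algebras, let $\cP(\cV)$ be the set of its canonical members. The following theorem will be proved in Sections 4 and 5.

\begin{theorem}\label{main}
The map $\cV\mapsto\cP(\cV)$ is an isomorphism from the lattice of varieties of SMMV-algebras onto the lattice of closed subsets of $\cP$, with inverse $X\mapsto\V(X)$. Every variety is axiomatized, over the axioms of SMMV-algebras, by those identities $\varepsilon_N(\bP)$ of Definition \ref{ids} which it satisfies. These identities have at most four variables.
\end{theorem}

\begin{example}
(1) The closed subsets of $\{\bI_r,\bI_r^+:r\in\N\}$ are the finite down-sets and the whole set. This is Komori's theorem.

(2) The canonical members of $\V(\mathbf C_n)_{SMMV}$ are those whose last index divides $n$. So this variety has finitely many subvarieties. For $n=1$ there are eight canonical members and eighteen subvarieties.

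(3) Let $Y$ be a set of primes. Take all $\bI_r$ and $\bI_r^+$, together with all $\bK_s$ and $\bK^+_{s,r}$ such that $s$ has no prime factor in $Y$. This set is closed, and we recover the fact that there is a continuum of varieties.
\end{example}

\section{Every variety of SMMV-algebras is generated by canonical algebras}

We first reduce arbitrary triples to the five constructions $I,K,L,D_m,E_m$. We then reduce arbitrary $u$-chains to the $Z_r$ and $T_{s,r}$.

Given a triple, call a pair $(b,c)\in B^n\times C^n$ \emph{admissible} if $c-b\in J^n$.

\begin{lemma}\label{transl}
For every SMMV-identity $\varepsilon$ in $n$ variables there is a group term $f$ in $2n$ variables such that, for every triple, $A(C,B,J)$ satisfies $\varepsilon$ iff $f$ vanishes at all admissible pairs.
\end{lemma}

\begin{proof}
Since $\tau$ is an idempotent endomorphism, $\varepsilon$ is equivalent to an identity $t(\tau x_1,\dots,\tau x_n,x_1,\dots,x_n)=0$ with $t$ an MV-term. At $x_i=(b_i,c_i)$ the left-hand side equals $(t(b,b),t(b,c))$, and $(b,b)$ is also admissible. Write $t$ as a group term and replace each variable $v$ by $(v\vee0)\wedge u$. This truncation preserves admissibility, so the resulting term is as required.
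\end{proof}

For the rest of this section $\varepsilon$ and $f$ are related as in Lemma \ref{transl}. The next lemma is an algebraic version of the directional derivatives of McNaughton functions, a familiar tool in proofs of Komori's theorem; cf.\ \cite{Pa1,CDM,Ja}.

\begin{lemma}\label{der}
{\rm (1)} Let $g$ be a group term in $k$ variables, $G$ a $u$-chain and $z\in G^k$. There is a homogeneous term $g_z$ such that, for every totally ordered group $H$ and every $\zeta\in H^k$,
$$g\bigl((z_1,\zeta_1),\dots,(z_k,\zeta_k)\bigr)=(g(z),g_z(\zeta))$$
holds in $G\lex H$ with unit $(u,0)$.

{\rm (2)} Let $H_0\ne0$ be a subgroup of a totally ordered group $H$, and let $\zeta\in H^k$ be such that each $|\zeta_i|$ is bounded by an element of $H_0$. If a homogeneous term $g$ vanishes on $\zeta+H_0^k$, then $g\equiv0$.
\end{lemma}

\begin{proof}
(1) Use induction on $g$. Variables are unchanged, $u$ becomes $0$, and the group operations act coordinatewise. The term $(g\vee h)_z$ is $g_z$, $h_z$ or $g_z\vee h_z$, according as $g(z)$ is greater than, less than or equal to $h(z)$. Meets are dual.

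(2) Choose a positive $\eta\in H_0$ bounding all $|\zeta_i|$. By induction on $g$, there is $M\in\N$ with $|g(\xi)-g(\xi')|\le M\max_i|\xi_i-\xi_i'|$. For $v\in\Z^k$ and $N\in\N$ we get
$$N|g(v)|\eta=|g(N\eta v)-g(\zeta+N\eta v)|\le M\eta.$$
Since $N$ is arbitrary, $g(v)=0$.
\end{proof}

Part (1) gives the following criteria, in which $q$ ranges over $G^n$ and $p$ over $G_m^n$:
\begin{align}
K(G)\models\varepsilon&\iff f(q,q)=0\text{ and }f_{(q,q)}(0,\xi)\equiv0\text{ for all }q,\label{cK}\\
L(G)\models\varepsilon&\iff f(q,q)=0\text{ and }f_{(q,q)}\equiv0\text{ for all }q,\label{cL}\\
E_m(G)\models\varepsilon&\iff f(p,q)=0\text{ and }f_{(p,q)}\equiv0\text{ for all }p,q.\label{cE}
\end{align}
We write $\bA\sim\bA'$ if $\V(\bA)=\V(\bA')$.

\begin{theorem}\label{normal}
Let $\bA=A(C,B,J)$. Either $\bA$ generates the variety of all SMMV-algebras, or $\bA\sim\Phi(G)$ for some $u$-chain $G$ and some $\Phi\in\{I,K,L,D_m,E_m\}$.
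\end{theorem}

\begin{proof}
If $J=0$, then $\bA=I(B)$. If $J=C$ and $B\cong Z_m$, then $\bA=D_m(C)$. Suppose $J=C$ and $B$ has infinite rank. If $\bA\models\varepsilon$, then $f$ vanishes on the dense set $\st(B)^{2n}$, hence on $\R^{2n}$, and hence in every $u$-chain. By Lemma \ref{triples}, $\bA$ generates all SMMV-algebras.

Two cases remain, and in each we choose a proper convex subgroup $H\ne0$ of $C$.
\begin{enumerate}
\item[(a)] $0\ne J\ne C$. Let $H=J$.
\item[(b)] $J=C$, and $B$ has finite rank $m$ and nonzero infinitesimals. Let $H$ be the convex subgroup generated by the infinitesimals of $B$.
\end{enumerate}
Put $G=C/H$ and $H_0=B\cap H$. Let a tilde denote the rational span in the divisible hull of $C$, so that $\widetilde B\cap\widetilde H=\widetilde H_0$. Choose a complement of $\widetilde H_0$ in $\widetilde B$ which contains $u$, and extend it to a complement of $\widetilde H$ in $\widetilde C$. The associated projection $\pi\colon\widetilde C\to\widetilde H$ satisfies $\pi u=0$ and $\pi B\subseteq\widetilde H_0$. The map $c\mapsto(c+H,\pi c)$ is an embedding of $u$-chains from $C$ into $G\lex\widetilde H$. We evaluate $f$ through this embedding.

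In case (a), $B$ maps onto $G$, and every admissible pair lies over some $(q,q)$ with $q\in G^n$. Fix $b\in B^n$ over $q$. The admissible pairs over $(q,q)$ are the pairs $(b+\beta,b+\gamma)$ with $\beta\in H_0^n$ and $\gamma\in H^n$. The value of $f$ at such a pair is
$$\bigl(f(q,q),\ f_{(q,q)}(\pi b+\beta,\pi b+\gamma)\bigr).$$
If $H_0=0$, then $\pi b=\beta=0$, and all these values vanish iff the condition in \eqref{cK} holds. So $\bA\sim K(G)$. If $H_0\ne0$, Lemma \ref{der}(2) applies to $\zeta=(\pi b,\pi b)$, and all these values vanish iff the condition in \eqref{cL} holds. So $\bA\sim L(G)$.

In case (b), $H_0$ is the group of infinitesimals of $B$, and the image of $B$ in $G$ is $G_m$. Fix $(b,c)\in B^n\times C^n$ over $(p,q)\in G_m^n\times G^n$. The values of $f$ at the admissible pairs over $(p,q)$ are
$$\bigl(f(p,q),\ f_{(p,q)}(\pi b+\beta,\pi c+\gamma)\bigr),\qquad\beta\in H_0^n,\ \gamma\in H^n.$$
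As $H_0$ is cofinal in $\widetilde H$, Lemma \ref{der}(2) and \eqref{cE} give $\bA\sim E_m(G)$.
\end{proof}

\begin{lemma}\label{ident}
If $m\mid s\mid r$, then
$$I(T_{s,r})\sim\bI_r^+,\quad D_m(T_{s,r})\sim\bD^+_{m,r},\quad L(Z_r)\sim\bL_{r,r},\quad E_m(Z_r)\sim\bE_{m,r,r}.$$
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(a,b-as/r)$ embeds $T_{s,r}$ into $Z_r\lex\Q$ and sends $u/m$ to $(r/m,0)$. The second coordinates over a given $a$ form a coset of $\Z$. Let $q$ range over $Z_r^n$ and $p$ over $(\frac rm\Z)^n$. By Lemma \ref{der}, $I(T_{s,r})\models\varepsilon$ iff $f(q,q)=0$ and $f_{(q,q)}(\xi,\xi)\equiv0$ for all $q$. Likewise, $D_m(T_{s,r})\models\varepsilon$ iff $f(p,q)=0$ and $f_{(p,q)}(0,\xi)\equiv0$ for all $p,q$. Neither condition depends on $s$, which proves the first two claims.

The algebras $L(Z_r)$ and $E_m(Z_r)$ embed into $L(Z_r^+)$ and $E_m(Z_r^+)$, respectively. Conversely, by Lemma \ref{der}(1) with $H=\Z\lex\Z$, the conditions in \eqref{cL} and \eqref{cE} for $G=Z_r$ imply that $\varepsilon$ holds in the respective larger algebra.
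\end{proof}

Say that a $u$-chain $G$ \emph{embeds locally} into a class $\mathcal C$ of $u$-chains if the following holds. For every finite $F\subseteq G$, there is a unital group homomorphism from the subgroup generated by $F\cup\{u\}$ into a member of $\mathcal C$ which preserves the signs of the elements of $F$. The next lemma is essentially part of Gispert's classification \cite{Gi}. We include a proof.

\begin{lemma}\label{gispert}
{\rm (1)} Let $G$ and $G'$ have finite ranks $r\mid r'$. If $\Div(G)\subseteq\Div(G')$ and $G'$ has nonzero infinitesimals, then $G$ embeds locally into $\{G'\}$.

{\rm (2)} Suppose that for all $s\in\Div(G)$ and $N\in\N$ there is $G'\in\mathcal C$ of rank greater than $N$, possibly infinite, with $s\in\Div(G')$. Then $G$ embeds locally into $\mathcal C$.
\end{lemma}

\begin{proof}
We may assume that $F$ consists of positive elements. The subgroup generated by $F\cup\{u\}$ is free, and it has a basis $u/s,v_1,\dots,v_k$ with $s\in\Div(G)$. The elements of $F$ have the form $\ell(v)=a_0u/s+\sum a_iv_i$ with integers $a_i$. We need a target $G'$ with $s\in\Div(G')$ and a tuple $v'$ in $G'$ solving all the inequalities $\ell>0$. By (F1) these inequalities have a solution $z\in\Q^k$, with $u=1$.

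(2) All real points close to $z$ are solutions. If the rank of $G'$ is large enough, one of them has the form $\st(v')$, and then $v'$ is a solution.

(1) Let $p=\st(v)$, so that $\ell(p)\ge0$ for each $\ell$. Choose $v^0$ in $G'$ with $\st(v^0)=p$, and let $e\in\Z^k$ be a positive multiple of $z-p$. Choose a positive infinitesimal $\eta\in G'$ which exceeds $|\ell(v^0)|$ whenever $\ell(p)=0$. Put $v'=v^0+\eta e$. If $\ell(p)>0$, then clearly $\ell(v')>0$. If $\ell(p)=0$, then $\sum a_ie_i$ is a positive integer, and $\ell(v')\ge\ell(v^0)+\eta>0$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\Phi\in\{I,K,L,D_m,E_m\}$ be defined on $G$ and on all members of $\mathcal C$. If $G$ embeds locally into $\mathcal C$, then $\Phi(G)\in\V(\{\Phi(G'):G'\in\mathcal C\})$.
\end{lemma}

\begin{proof}
Suppose $f(b,c)\ne0$ at a pair admissible for $\Phi(G)$. This is witnessed by the signs of finitely many elements of $G$ or $G^+$, namely $f(b,c)$ and the differences of the arguments of each $\vee$ and $\wedge$ in $f$. Let $F$ consist of these elements, or of their first coordinates in the case of $G^+$. Add $u/m$ to $F$ if $\Phi$ is $D_m$ or $E_m$. Let $\varphi$ be a homomorphism into some $G'\in\mathcal C$ as in the definition. Then $\varphi$, or $\varphi\times{\rm id}_\Z$, preserves all these signs. It therefore sends $(b,c)$ to a pair admissible for $\Phi(G')$ at which $f$ does not vanish.
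\end{proof}

\begin{theorem}\label{gen}
For every variety $\cV$ of SMMV-algebras, $\cP(\cV)$ is closed and generates $\cV$.
\end{theorem}

\begin{proof}
If $\varepsilon$ holds in infinitely many $\bD_{r,r}$, then $f$ vanishes on $(\frac1r\Z)^{2n}$ for infinitely many $r$, and hence on $\R^{2n}$. So any infinite set of algebras $\bD_{r,r}$ generates all SMMV-algebras. In particular, $\cP(\cV)$ obeys (C6).

\emph{Generation.} By Lemma \ref{triples} and Theorem \ref{normal}, it now suffices to show that each $\Phi(G)$ generates the same variety as some set of canonical algebras. Put $m=1$ if $\Phi$ is $I$, $K$ or $L$. By Lemma \ref{ident}, the claim holds for $G=Z_r$ and $G=T_{s,r}$.

If $G$ has finite rank and no nonzero infinitesimals, then $G\cong Z_r$. If $G$ has finite rank and nonzero infinitesimals, then $G$ and a suitable $T_{s,r}$ embed locally into each other by Lemma \ref{gispert}(1). If $G$ has infinite rank, let $\mathcal C=\{T_{s,r}:s\in\Div(G),\ m\mid s\mid r\}$. By Lemma \ref{gispert}(2), $G$ embeds locally into $\mathcal C$, and each member of $\mathcal C$ embeds locally into $\{G\}$. In the last two cases Lemma \ref{transfer} gives the claim.

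\emph{$\cP(\cV)$ is a down-set.} We check that $\bP\in\V(\bP')$ for each generating relation $\bP\le\bP'$. Within a family this follows from Lemmas \ref{gispert}(1) and \ref{transfer} and the embeddings
$$Z_r\subseteq Z_{r'},\quad D_m(G)\subseteq D_{m'}(G),\quad E_m(G)\subseteq E_{m'}(G)\qquad(r\mid r',\ m\mid m').$$
Between families it follows from Lemma \ref{ident} and the embeddings
\begin{gather*}
Z_r\subseteq T_{r,r},\qquad I(G)\subseteq K(G)\subseteq L(G),\qquad D_m(G)\subseteq E_m(G),\\
I(Z_r)\subseteq D_r(Z_r),\qquad K(Z_r)\subseteq D_r(Z_r^+),\qquad L(Z_r)\subseteq E_r(Z_r).
\end{gather*}

\emph{Rules {\rm (C1)--(C5)}.} By Lemma \ref{gispert}(2), $T_{s,r}$ embeds locally into any class of $u$-chains of unbounded rank whose units are divisible by $s$. Lemma \ref{transfer} then yields (C2), (C3) and (C5). Taking $s=1$ and $s=m$, respectively, and using Lemma \ref{ident}, we obtain (C1) and (C4).
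\end{proof}

\section{Equational bases}

It remains to separate each closed set from each canonical algebra outside it. Write $\delta_j(a)=|ja-u|$, and let $x<u/N$ abbreviate $Nx<u$.

\begin{definition}\label{ids}
For $\bP\in\cP$ and $N\in\N$, let $\sigma_N(\bP)$ be the following system of strict inequalities:
$$
\begin{array}{l|lll}
\bI_r & \delta_r(a)<u/N\\[2pt]
\bI_r^+ & 0<\delta_r(a)<u/N\\[2pt]
\bK_s & \delta_s(b)<d<u/N\\[2pt]
\bK^+_{s,r} & \delta_s(b)<d<u/N, & 0<\delta_r(a)<u/N\\[2pt]
\bL_{s,r} & 0<\delta_s(b)<d<u/N, & \delta_r(a)<u/N\\[2pt]
\bD_{m,r} & \delta_m(b)<u/N, & \delta_r(c)<u/N, & u<2d\\[2pt]
\bD^+_{m,r} & \delta_m(b)<u/N, & 0<\delta_r(c)<u/N, & u<2d\\[2pt]
\bE_{m,s,r} & \delta_s(e)<\delta_m(b)<u/N, & \delta_r(c)<u/N, & u<2d
\end{array}
$$
Write the system as $g_1>0,\dots,g_k>0$. By (F2), choose an MV-term $t(a,b,c,e,d)$ which computes $(g_1\wedge\dots\wedge g_k\wedge u)\vee0$ and involves only the unknowns of the system. Then $\varepsilon_N(\bP)$ is the identity
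$$t\bigl(\tau x_1,\tau x_2,x_3,x_4,|y-\tau y|\bigr)=0.$$
\end{definition}

Each system has at most four unknowns. The identity $\varepsilon_N(\bP)$ fails in $A(C,B,J)$ iff $\sigma_N(\bP)$ has a solution in $[0,u]$ with
$$a,b\in B,\qquad c,e\in C,\qquad d\in J.$$
Indeed, these are exactly the possible second coordinates of the arguments of $t$, and their first coordinates satisfy the same constraints.

\begin{lemma}\label{fails}
For every $N$, the identity $\varepsilon_N(\bP)$ fails in $\bP$.
\end{lemma}

\begin{proof}
The element $1$ of $Z_r$ satisfies $\delta_r(1)=0$, and at the element $(1,0)$ of $T_{s,r}$ the value of $\delta_r$ is a nonzero infinitesimal. These elements provide $a$ and $c$, where we identify $G$ with $G\times0\subseteq G^+$. Let $\eta=(0,1)\in G^+$. In the families $\bK$ and $\bK^+$ take $b=u/s$ and $d=\eta$. In $\bL$ take $b=u/s-\eta$ and $d=(s+1)\eta$. In $\bD$ and $\bD^+$ take $b=u/m$ and $d=u$. In $\bE$ take $b=u/m-\eta$, $e=u/s$ and $d=u$.
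\end{proof}

\begin{lemma}\label{sep}
If $X$ is closed and $\bP\notin X$, then $\varepsilon_N(\bP)$ holds in all members of $X$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Suppose that, for infinitely many $N$, the system $\sigma_N(\bP)$ has a solution in some $\bP_N=A(C_N,B_N,J_N)\in X$. We show that $\bP\in X$. Passing to a subsequence, we may assume that all $\bP_N$ lie in one family, and that each of their indices either tends to infinity or is a constant smaller than $N$.

Let $r_N$ and $k_N$ be the ranks of $C_N$ and $B_N$. Thus $r_N$ is the last index of $\bP_N$, while $k_N$ is the first index in the diagonal families and equals $r_N$ in the others. In the diagonal families $\bD_{k_N,k_N}\le\bP_N$, so $k_N\to\infty$ would give $X=\cP$ by (C6). In these families we may therefore assume that $k_N$ is a constant $k$.

Note that $B_N$ has nonzero infinitesimals exactly in the families $\bI^+$, $\bK^+$, $\bL$ and $\bE$. We also use the following observation:
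\begin{enumerate}
\item[$(*)$] If $\delta_j(x)<u/N$ in a $u$-chain of rank $l<N$, then $\delta_j(x)$ is infinitesimal and $j\mid l$.
\end{enumerate}
Indeed, $\st(\delta_j(x))$ lies in $\frac1l\Z$ and is at most $1/N$. So it is $0$, and $1/j=\st(x)\in\frac1l\Z$.

\medskip
\emph{Case 1: $\bP$ is $\bI_r$ or $\bI_r^+$.} We always have $\bI_{k_N}\le\bP_N$. If $k_N\to\infty$, apply (C1). Otherwise $r\mid k_N$ by $(*)$, and $\bI_r\le\bP_N$. If $\bP=\bI_r^+$, then in addition $\delta_r(a)$ is a nonzero infinitesimal of $B_N$, and so $\bP\le\bI^+_{k_N}\le\bP_N$.

\medskip
\emph{Case 2: $\bP$ is $\bK_s$, $\bK^+_{s,r}$ or $\bL_{s,r}$.} Since $d>0$, we have $J_N\neq0$.

Suppose first that $\bP_N$ is diagonal. Then $s\mid k$ by $(*)$. If $\bP_N=\bD_{k,r_N}$, then $0<d<u/N$ forces $r_N>N$, and $\bD^+_{k,k}\in X$ by (C4). In the other two diagonal families $\bD^+_{k,k}\le\bP_N$. Since $\bK_s\le\bD^+_{k,k}$, this settles $\bP=\bK_s$. If $\bP$ is $\bK^+_{s,r}$ or $\bL_{s,r}$, then $(*)$ shows that $r\mid k$ and that $B_N$ has a nonzero infinitesimal. Hence $\bP_N$ is in the family $\bE$, and $\bP\le\bL_{k,k}\le\bP_N$.

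Suppose next that $\bP_N$ is $K(G_N)$ or $L(G_N)$. As $J_N=0\times\Z$ is convex and $\delta_s(b)<d$, we have $sb-u\in J_N$. Hence $s\in\Div(G_N)$, which gives $\bK_s\le\bP_N$.

If $\bP=\bK^+_{s,r}$, then either $\bP_N=\bK_{r_N}$ with $s\mid r_N$, or $\bK^+_{s,r_N}\le\bP_N$. When $r_N\to\infty$, apply (C2). Otherwise $(*)$ shows that $r\mid r_N$ and that $B_N$ has a nonzero infinitesimal. This excludes the first alternative, so $\bP\le\bP_N$.

If $\bP=\bL_{s,r}$, then $0\ne sb-u\in B_N\cap J_N$. So $\bP_N$ is in the family $\bL$, and $\bL_{s,r_N}\le\bP_N$. Either $r_N\to\infty$ and (C3) applies, or $r\mid r_N$ by $(*)$ and $\bP\le\bP_N$.

\medskip
\emph{Case 3: $\bP$ is $\bD_{m,r}$, $\bD^+_{m,r}$ or $\bE_{m,s,r}$.} Since $u<2d$, we have $J_N=C_N$. So $\bP_N$ is diagonal, $m\mid k$ by $(*)$, and $\bD_{m,r_N}\le\bP_N$.

Let $\bP$ be $\bD_{m,r}$ or $\bD^+_{m,r}$. If $r_N\to\infty$, apply (C4). Otherwise $r\mid r_N$, and $\bD_{m,r}\le\bP_N$. If $\bP=\bD^+_{m,r}$, then in addition $C_N$ has a nonzero infinitesimal. So $\bP_N$ is in $\bD^+$ or $\bE$, and $\bP\le\bP_N$.

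Finally, let $\bP=\bE_{m,s,r}$. Then $\delta_m(b)$ is a nonzero infinitesimal of $B_N$. Hence $\bP_N=\bE_{k,s_N,r_N}$ for some $s_N$, and $\delta_m(b)\in0\times\Z$. It follows that $se-u\in0\times\Z$. Thus $s\mid s_N$ and $\bE_{m,s,r_N}\le\bP_N$. Either $r_N\to\infty$ and (C5) applies, or $r\mid r_N$ by $(*)$ and $\bP\le\bP_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gen}, the map $\cV\mapsto\cP(\cV)$ is an order embedding into the lattice of closed sets, and $\cV=\V(\cP(\cV))$. Let $X$ be closed, and let $\cV$ be defined by all identities $\varepsilon_N(\bP)$ which hold throughout $X$. Then $X\subseteq\cP(\cV)$, and Lemmas \ref{fails} and \ref{sep} give equality. This proves both surjectivity and the assertion about axioms.
\end{proof}

\section{Covers, finite bases and decidability}

We now draw some consequences of the classification. The first completes the study of covers in \cite[Section 7]{DKM}.

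\begin{corollary}\label{covers}
A variety $\cW$ of SMMV-algebras covers $\cV$ iff $\cP(\cW)=\cP(\cV)\cup\{\bP\}$ for a minimal element $\bP$ of $\cP\setminus\cP(\cV)$. In particular, the covers of the least nontrivial variety $\V(\bI_1)$ are exactly $\V(\bI_1^+)$, $\V(\bK_1)$, $\V(\bD_{1,1})$ and the $\V(\bI_p)$ with $p$ prime.
\end{corollary}

\begin{proof}
Suppose $\cV\subsetneq\cW$. Principal down-sets are finite, so $\cP(\cW)\setminus\cP(\cV)$ has a minimal element $\bP$. The set $\cP(\cV)\cup\{\bP\}$ is the union of a closed set and a finite down-set, and hence it is closed. This gives the first claim. The listed algebras are the minimal elements of $\cP\setminus\{\bI_1\}$.
\end{proof}

If $\cW$ covers $\cV$ among varieties of MV-algebras, then $\mathcal{WI}$ has exactly one canonical member outside $\cV_{SMMV}$. So $\mathcal{WI}\vee\cV_{SMMV}$ covers $\cV_{SMMV}$. This answers Problem 3 of \cite{DKM}, although for that answer distributivity of the lattice would suffice.

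\begin{theorem}\label{dec}
There is an algorithm which, given a finite set $\Sigma$ of identities and an identity $\varepsilon$, decides whether $\varepsilon$ holds in all SMMV-algebras satisfying $\Sigma$. Hence inclusion between finitely based varieties of SMMV-algebras is decidable.
\end{theorem}

\begin{proof}
Canonical algebras are definable in Presburger arithmetic, effectively in their indices. So we can decide whether a given identity holds in a given canonical algebra. Search simultaneously for a derivation of $\varepsilon$ from $\Sigma$ and the SMMV-axioms, and for a canonical algebra which satisfies $\Sigma$ but not $\varepsilon$. By Theorem \ref{gen}, exactly one search succeeds.
\end{proof}

To describe the finitely based varieties, we attach to $\cV$ the following subsets of $\N$. Each of them is closed under divisors.
\begin{align*}
U_K&=\{s:\bK^+_{s,r}\in\cV\text{ for all multiples $r$ of }s\},\\
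U_L&=\{s:\bL_{s,r}\in\cV\text{ for all multiples $r$ of }s\},\\
U_m&=\{s:\bE_{m,[m,s],r}\in\cV\text{ for all multiples $r$ of }[m,s]\}\qquad(m\in\N).
\end{align*}

\begin{theorem}\label{fb}
A variety $\cV$ of SMMV-algebras is finitely based iff the complement of each of the sets $U_K$, $U_L$, $U_m$ has finitely many minimal elements under divisibility.
\end{theorem}

\begin{proof}
For $F\subseteq\N$ we define three kinds of varieties, reading group terms as MV-terms by (F2).
\begin{itemize}
\item $\cV_K(F)$ is defined by $\tau x\wedge(|y-\tau y|\ominus x)=0$ and by the inequalities $|y-\tau y|\le|s\tau x-1|$ for $s\in F$.
\item $\cV_L(F)$ is defined by $|y-\tau y|\le\neg|y-\tau y|$ and by the same inequalities.
\item $\cV_m(F)$ is defined by the condition $\tau(\bA)\in\V(\mathbf C_m)$ and by the inequalities $\bigwedge_{j=0}^m|m\tau x-j|\le|sy-1|$ for $s\in F$.
\end{itemize}
They are finitely based when $F$ is finite. Say that $t$ \emph{avoids} $F$ if no element of $F$ divides $t$.

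In $A(C,B,J)$, the first axiom of $\cV_K(F)$ holds iff $B\cap J=0$, and the first axiom of $\cV_L(F)$ holds iff $J\ne C$. The inequality indexed by $s$ holds in $K(G)$, in $L(G)$, or in $E_k(G)$ with $k\mid m$, respectively, iff $s\notin\Div(G)$. So the canonical members of $\cV_K(F)$ are all $\bI_r,\bI_r^+$ and those $\bK_t,\bK^+_{t,r}$ for which $t$ avoids $F$. For $\cV_L(F)$ we add the $\bL_{t,r}$ with $t$ avoiding $F$. The members of $\cV_m(F)$ in the family $\bE$ are the $\bE_{k,t,r}$ with $k\mid m$ and $t$ avoiding $F$, and each of its other canonical members lies below some $\bE_{m,m,r}$. Since $\bE_{k,t,r}\le\bE_{m,[m,t],mr}$, we obtain, for $*\in\{K,L\}\cup\N$:
\begin{enumerate}
\item[$(\dagger)$] If $U_*\ne\emptyset$ and every $t$ avoiding $F$ lies in $U_*$, then $\cV_*(F)\subseteq\cV$.
\end{enumerate}

\emph{Necessity.} Let $\cV$ be finitely based. We may assume $U_*\ne\emptyset$. By $(\dagger)$, $\cV_*(\N\setminus U_*)\subseteq\cV$. By compactness, $\cV_*(F)\subseteq\cV$ for some finite $F\subseteq\N\setminus U_*$. Put $m=1$ if $*$ is $K$ or $L$, and $m=*$ otherwise. Then every multiple of $m$ which avoids $F$ lies in $U_*$. If $t\notin U_*$, then $[m,t]\notin U_*$, so some $s\in F$ divides $[m,t]$. Then $s$ divides $[m,\gcd(s,t)]$, whence $\gcd(s,t)\notin U_*$. Thus every minimal element of $\N\setminus U_*$ divides an element of $F$.

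\emph{Sufficiency.} We may assume that $\cV$ is proper. By (C6), only finitely many $m$ occur as first indices of diagonal members of $\cP(\cV)$. Let $F_*$ be the set of minimal elements of $\N\setminus U_*$. Consider the following finite list of finitely based varieties:
\begin{itemize}
\item $\cV_*(F_*)$, whenever $U_*\ne\emptyset$;
\item the variety defined by $\tau x=x$, if $\cV$ contains all $\bI_r^+$;
\item the variety defined by $\tau(\bA)\in\V(\mathbf S_m)$, whenever $\cV$ contains all $\bD^+_{m,r}$.
\end{itemize}
They are all contained in $\cV$. For the last kind, this is because its canonical members are $\bI_k,\bK_k,\bD_{k,r},\bD^+_{k,r}$ with $k\mid m$.

We claim that only finitely many members of $\cP(\cV)$ lie outside all the listed varieties. Suppose that $\bK^+_{t,r}$, or $\bK_r$ with $t=r$, is such a member. Then $t\notin U_K$, so $t$ is a multiple of one of the finitely many $s\in F_K$, and (C2) for this $s$ bounds $r$. In the same way, (C3) bounds $r$ for $\bL_{t,r}$. For $\bE_{m,t,r}$ we apply (C5) to $m$ and $[m,s]$, with $s\in F_m$. For the other four families, (C1) and (C4) bound $r$. This proves the claim.

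These remaining members generate a subvariety of some $\V(\mathbf C_n)_{SMMV}$. The latter is finitely based and has finitely many subvarieties, so all its subvarieties are finitely based. Thus $\cV$ is a finite join of finitely based varieties.

Finally, the join of two finitely based varieties is finitely based. Indeed, we can define them by single identities $t=0$ and $t'=0$ in disjoint sets of variables. An identity which fails in the algebra of a triple fails in the second coordinate, and that coordinate ranges over a chain. So a canonical algebra satisfies $t\wedge t'=0$ iff it satisfies one of the two identities. By Theorem \ref{main}, $t\wedge t'=0$ defines the join.
\end{proof}

\section{Varieties of SMV-algebras}

In this section $\tau$ need not be an endomorphism. We first note that one natural identity forces it to be one.

\begin{remark}
The identity $\tau x\wedge(|y-\tau y|\ominus x)=0$ is equivalent to the identity $(lin_\tau)$ of \cite{DKM}. In \cite[Remark 7.3]{DKM} it is asked whether a subdirectly irreducible SMV-algebra satisfying it must be a chain. The answer is yes. Taking $x=y=a$, we see that every MV-homomorphism into a chain which annihilates $a$ also annihilates $\tau a$. Hence $a\wedge b=0$ implies $\tau a\wedge\tau b=0$. Applying this to $a=x\ominus y$ and $b=y\ominus x$ and using additivity, we get $\tau(x\wedge y)=\tau x\wedge\tau y$. So the algebra is an SMMV-algebra, and it is a chain by \cite[Theorem 7.2]{DKM}.
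\end{remark}

Call an SMV-algebra $\bA$ \emph{standard} if its MV-reduct is semisimple and $\tau(\bA)$ is simple. Then $\tau$ is a real-valued state. If $\tau(\bA)$ is finite, then $\bA$ is an SMMV-algebra and Theorem \ref{main} applies. We now treat the case of infinite range.

For a probability vector $p=(p_1,\dots,p_n)$, with zero entries allowed, let $M(p)$ be the MV-algebra $[0,1]^n$ in which $\tau(x)$ is the constant vector with value $\sum p_ix_i$. This is a standard algebra with infinite range.

\begin{definition}
A \emph{profile} is a set $\Pi$ of probability vectors such that:
\begin{enumerate}
\item for each $n$, the vectors of length $n$ in $\Pi$ form a closed subset of $\R^n$;
\item $\Pi$ is closed under permuting entries and replacing two entries by their sum;
\item if $p\in\Pi$ has a zero entry, then $(p,0)\in\Pi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{standard}
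The map $\cV\mapsto\{p:M(p)\in\cV\}$ is an order isomorphism from the varieties generated by classes of standard algebras with infinite range onto the profiles.
\end{theorem}

\begin{proof}
For any variety $\cV$, the set $\{p:M(p)\in\cV\}$ is a profile. Indeed, term functions of $M(p)$ depend continuously on $p$, merging entries gives a subalgebra, and $M(p,0)$ embeds into $M(p)^2$ if $p$ has a zero entry.

Let $\bA$ be standard with infinite range. Represent it by continuous functions on its space $Y$ of maximal ideals. Then $\tau(\bA)$ is a dense set of constants, and $\tau$ is integration with respect to a regular Borel probability measure $\mu$ \cite{Kr,Pa}. At any two distinct points some element of $\bA$ takes the values $0$ and $1$. By the lattice form of the Stone--Weierstrass theorem, $\bA$ is uniformly dense in $C(Y,[0,1])$.

Let $\mathbf B$ be the SMV-algebra of all Borel functions $Y\to[0,1]$, with $\tau$ given by $\mu$. For each $y\in Y$, its operations are continuous for the pseudometric $|f(y)-g(y)|+\int|f-g|\,d\mu$. For this pseudometric the simple functions are dense in $\mathbf B$, and by regularity so is $\bA$. Hence $\bA$, $\mathbf B$ and the algebra of simple functions satisfy the same identities. The last algebra is a directed union of algebras $M(p)$. So every variety in the statement is generated by the algebras $M(p)$ which it contains.

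It remains to separate $M(p)$ from $\{M(q):q\in\Pi\}$ by an identity, when $\Pi$ is a profile and $p\notin\Pi$. By (2) and (3), after passing to a subalgebra of $M(p)$ we may assume that $p_1,\dots,p_{n-1}>0$. Let $S=\{i:p_i>0\}$. By (1), there are rationals $0<a_i<p_i$, for $i\in S$, such that no $p'\in\Pi$ of length $n$ has $p'_i>a_i$ for all $i\in S$. Let $t_i$ be an MV-term which is positive exactly on $(a_i,1]$, and put $e_i=x_i\ominus\bigvee_{j\ne i}x_j$. The identity
$$e_n\wedge\bigwedge_{i\in S}t_i(\tau e_i)=0$$
fails in $M(p)$ at the unit vectors. Suppose it fails in $M(q)$. Then $e_1,\dots,e_n$ have disjoint nonempty supports, and for $i\in S$ the support of $e_i$ has mass greater than $a_i$. Add all remaining points to the last support. Merging $q$ along the resulting partition gives a vector outside $\Pi$, so $q\notin\Pi$.
\end{proof}

For arbitrary SMV-algebras, Theorem \ref{dec} has no counterpart, even over the variety generated by Chang's algebra $\mathbf C_1$. Let $\cW_{SMV}$ be the variety of SMV-algebras with reduct in $\cW$.

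\begin{theorem}\label{undec}
Let $\cW$ be a variety of MV-algebras. If $\cW$ is finitely generated, then $\cW_{SMV}$ has finitely many subvarieties, all with decidable equational theory. Otherwise $\cW_{SMV}$ has a finitely based subvariety with undecidable equational theory.
\end{theorem}

\begin{proof}
If $\cW$ is finitely generated, then $\cW_{SMV}\subseteq\V(\mathbf C_n)_{SMMV}$ for some $n$, by Lemma \ref{known}(2). It has finitely many subvarieties, all finitely based, and Theorem \ref{dec} applies. For the second claim we may assume $\cW=\V(\mathbf C_1)$, by (F3).

\medskip
\emph{Step 1: a semigroup.} We use the usual encoding of Minsky machines in semigroups, which goes back to Gurevich; see \cite{KS}. Fix a machine with two counters and states $0,\dots,n$, where $0$ is the halting state, such that the set of $m$ for which it halts from the configuration $(1;m,0)$ is not recursive \cite{Mi}. Take letters $\alpha_1,\beta_1,\alpha_2,\beta_2,q_0,\dots,q_n$ and the following relations:
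\begin{itemize}
\item each of $\alpha_1,\beta_1$ commutes with each of $\alpha_2,\beta_2$;
\item $q_i=q_j\alpha_c$, if state $i$ increases counter $c$ and passes to state $j$;
\item $q_i\alpha_c=q_j$ and $q_i\beta_c=q_l\beta_c$, if state $i$ decreases counter $c$ and passes to $j$ when that counter is nonzero, and passes to $l$ otherwise.
\end{itemize}
Encode $(i;m_1,m_2)$ by $q_i\alpha_1^{m_1}\beta_1\alpha_2^{m_2}\beta_2$. Consecutive configurations are equal modulo the relations. So if the machine halts from $(1;m,0)$, then $w_m=q_1\alpha_1^m\beta_1\beta_2$ equals a word beginning with $q_0$.

Let $\Omega=\{*,0,1,2,\dots\}^2\cup\{\bot\}$. The letters act on $\Omega$ as partial maps, composed from right to left. The map $\beta_c$ changes a $c$-th coordinate $*$ into $0$. The map $\alpha_c$ adds $1$ to a numerical $c$-th coordinate. The map $q_i$ sends a pair of numbers $(m_1,m_2)$ to $\bot$ if the machine does not halt from $(i;m_1,m_2)$. In all other cases the maps are undefined. They satisfy the relations, and $q_0$ is nowhere defined. If the machine does not halt from $(1;m,0)$, then $w_m$ sends $\omega=(*,*)$ to $\bot$.

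\medskip
\emph{Step 2: an SMV-algebra.} Order $\Omega$ linearly so that $\bot$ is least and pairs with larger coordinate sum are smaller, counting $*$ as $-1$. Every letter moves each point of its domain strictly down. Let $H$ be the rational vector space with basis $\Omega$. Order it by declaring a vector positive if its greatest basis element has a positive coefficient.

Extend the letters to linear operators $\theta_1,\dots,\theta_k$ on $H$, replacing undefined values by $0$, and put $\theta_0=-\theta_1-\dots-\theta_k$. Then $N|\theta_ih|\le|h|$ for all $i$, $h$ and $N$. For $0\le i\le k$ put
$$c_i=i+1,\qquad M=c_0+\dots+c_k,\qquad\lambda_i=(c_i\,{\rm id}+\theta_i)/M.$$
The $\lambda_i$ sum to the identity. Since $k\ge3$,
\begin{equation}\label{weights}
0<\lambda_0h<\lambda_1h<\dots<\lambda_kh<h/2\qquad\text{for all }h>0.
\end{equation}
Order $H^{k+1}$ coordinatewise, and let $\bA=\Gamma(\Z\lex H^{k+1},(1,0))$ with
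$$\tau\bigl(a,(h_0,\dots,h_k)\bigr)=\bigl(a,(h,\dots,h)\bigr),\qquad h=\textstyle\sum_i\lambda_ih_i.$$
On the group, $\tau$ is a positive unital additive projection onto an $\ell$-subgroup. So $\bA$ is an SMV-algebra. Its reduct embeds into a product of chains of rank $1$, and hence lies in $\V(\mathbf C_1)$. We identify $h\in H$ with $(0,(h,\dots,h))$.

\medskip
\emph{Step 3: the identities.} Define the following terms in $x_0,\dots,x_k,y$, where multiples are iterated $\oplus$ and $y'=y\wedge2z$:
\begin{gather*}
e_i=(x_i\wedge\neg x_i)\ominus\bigvee_{j\ne i}(x_j\wedge\neg x_j),\qquad z=\bigwedge_{i=0}^k\tau(e_i),\\
g=\bigwedge_{i=1}^k\bigl(\tau(e_i\wedge z)\ominus\tau(e_{i-1}\wedge z)\bigr),\\
t_{\theta_i}(y)=\bigl(z\oplus M\tau(e_i\wedge y')\oplus c_iz\bigr)\ominus\bigl(c_iy'\oplus M\tau(e_i\wedge z)\bigr)\qquad(1\le i\le k).
\end{gather*}
For a word $w$, let $t_w(y)$ be the corresponding composite of the $t_{\theta_i}$ in the variable $y$. Let $\cV$ be the subvariety of $\V(\mathbf C_1)_{SMV}$ defined by
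$$g\wedge|t_{q_0}(\tau y)-z|=0\qquad\text{and}\qquad g\wedge|t_w(\tau y)-t_{w'}(\tau y)|=0,$$
where $w=w'$ ranges over the relations of Step 1. It is finitely based. Let $\varphi_m$ be the identity
$$g\wedge|t_{w_m}(\tau y)-z|=0.$$
We show that $\cV\models\varphi_m$ iff the machine halts from $(1;m,0)$.

Suppose it halts. Take a subdirectly irreducible $\mathbf B\in\cV$ and fix values of the $x_i$. Both $g$ and $z$ lie in $\tau(\mathbf B)$, which is a chain by Lemma \ref{known}(1), and each $t_{\theta_i}$ maps $\tau(\mathbf B)$ into itself. If $g\ne0$, the axioms say that these maps satisfy the relations and that $t_{q_0}$ is constantly $z$. Hence $t_{w_m}$ is constantly $z$. Thus $\mathbf B\models\varphi_m$.

For the converse we evaluate the terms in $\bA$. The $e_i$ are pairwise disjoint nonnegative elements of $H^{k+1}$. Suppose $g\ne0$. Then $z>0$, so all $k+1$ of them are nonzero. Hence there is a permutation $\pi$ such that $e_i$ has a single nonzero entry $h_i$, in position $\pi(i)$. By \eqref{weights}, $2z\le2\lambda_{\pi(i)}h_i<h_i$. Consequently
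$$\tau(e_i\wedge y)=\lambda_{\pi(i)}y\qquad\text{for }y\in H,\ 0\le y\le2z.$$
Now $g\ne0$ and \eqref{weights} force $\pi$ to be the identity. For $h\in H$ with $|h|\le z$, all summands in $t_{\theta_i}(z+h)$ are infinitesimal, and therefore
$$t_{\theta_i}(z+h)=\bigl(z+M\lambda_ih-c_ih\bigr)\vee0=z+\theta_ih.$$
Moreover, $|\theta_ih|\le z$ and $t_{\theta_i}(y)=t_{\theta_i}(y\wedge2z)$. Thus, for every nonempty word $w$,
$$t_w(\tau y)=z+w(h),\qquad\text{where }h=(\tau y\wedge2z)-z.$$
The operators satisfy the relations and $q_0=0$. So $\bA\in\cV$.

Finally, suppose the machine does not halt from $(1;m,0)$. Let $x_i\in H^{k+1}$ have the single nonzero entry $2M\omega$, in position $i$. Then $z>\omega$, and $g>0$ by \eqref{weights}. For $y=z+\omega$ we get $t_{w_m}(\tau y)=z+\bot\ne z$. So $\varphi_m$ fails in $\bA$, and hence in $\cV$.
\end{proof}

The weights $\lambda_i$ in this proof do not commute, unlike the weights of a real-valued state. This leads to the following question.

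\medskip
\noindent\textbf{Problem.} Let $\mathcal S$ be the variety generated by all standard SMV-algebras. Does every subvariety which is finitely based relative to $\mathcal S$ have a decidable equational theory?

\end{document}
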